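\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{A Simple Proof of Stability for Drift and Diffusion Point Sources in Stochastic Parabolic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
L\"u and Wang proved Lipschitz and logarithmic stability estimates for recovering point sources in the drift and diffusion terms of a stochastic parabolic equation from boundary data. We give a simpler, self-contained proof of both of their main theorems. It uses one family of test functions: the exponential solutions of the adjoint equation, steered to zero by an explicit power series after the sources have switched off. These functions bound the exponential sums of the sources directly by the boundary data. Two of the sums locate a single source in any dimension, and Cauchy's formula reduces the case of several sources to polynomial interpolation. No Carleman estimate, terminal-state estimate or regularization of the sources is needed. The estimates are obtained with only the mean-square $L^2$ norm of the boundary trace, which is one of the three terms of the original observation norm.
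\end{abstract}

\noindent{\bf 2020 MR Subject Classification}: 35R30, 35R60

\section{Introduction}

A release of heat or of a pollutant from a very small region is usually modelled by a Dirac mass with a time-dependent strength. Random fluctuations of the release add Dirac terms driven by white noise. L\"u and Wang \cite{LW} showed that sources of both kinds depend stably on boundary measurements. The aim of this paper is to prove their two main theorems, in full, by a shorter and more elementary argument.

Let $G\subset\R^n$, $n\in\{1,2,3\}$, be a bounded connected domain with $C^2$ boundary and outward unit normal $\nu$. Fix $0<T_0<T$ and put $\Sigma=(0,T)\times\partial G$. When $n=1$, the boundary carries counting measure. Let $W$ be a standard real Brownian motion on a complete filtered probability space with sample space $\Omega$. For constants $A\in\R^n$ and $\mu\in\R$, let $\mathcal L=-\Delta+A\cdot\nabla+\mu$. The equation is
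\begin{equation}\label{model}
\left\{\begin{aligned}
&du+\mathcal Lu\,dt=\sum_{k=1}^{N_0}\lambda_k(t)\delta_{x_k}\,dt+\sum_{l=1}^{N_1}\gamma_l(t)\delta_{y_l}\,dW(t)&&\text{in }(0,T)\times G,\\
&\partial_\nu u=0&&\text{on }\Sigma,\\
&u(0)=u_0&&\text{in }G.
\end{aligned}\right.
\end{equation}
The counts $N_0,N_1\ge0$ and the deterministic datum $u_0\in L^2(G)$ are given. The strengths $\lambda_k,\gamma_l\in L^2(0,T)$ are deterministic. Solutions are mild solutions, as recalled in Section~\ref{sec:boundary}.

\begin{problem}
Given $u|_\Sigma$, find the points $x_k,y_l\in G$ and the functions $\lambda_k,\gamma_l$.
\end{problem}

For the deterministic heat equation, El Badia and Ha-Duong \cite{EH02} identified point sources that become inactive. They computed a late state by null controllability and then applied the algebraic method of \cite{EH00}. Ikehata \cite{Ike} extracted information on sources from exponential solutions of the backward heat equation. Qiu and Yu \cite{QY} used controlled adjoint solutions to prove stability in an optimal transport cost. Huang, Jin, Kian and Triki \cite{HJKT} obtained Lipschitz stability for the location and logarithmic stability for the strength of one source, and H\"older stability for several sources in the plane.

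The closest work is \cite{LW}, which sharpens the results of \cite{HJKT} and adds the diffusion channel. Its proof controls the terminal state by a Carleman estimate, derives a stochastic Green identity by mollifying the sources, and constructs five families of probes according to the dimension, the channel and the quantity sought.

We keep the hypotheses of \cite{LW}.

\begin{condition}\label{off}
Every strength $\lambda_k$ and $\gamma_l$ is zero almost everywhere on $(T_0,T)$.
\end{condition}

Let $u^1,u^2$ solve \eqref{model} for two configurations with the same $N_0$, $N_1$ and $u_0$, both satisfying Condition~\ref{off}. A superscript $j\in\{1,2\}$ indicates the configuration. We measure the data error by
\[
\varepsilon=\Big(\mathbb E\int_0^T\!\!\int_{\partial G}|u^1-u^2|^2\,d\sigma\,dt\Big)^{1/2},
\]
and we set
\[
\Phi(\eta)=[\log(3+\eta^{-1})]^{-2}\quad(\eta>0),\qquad\Phi(0)=0.
\]
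Constants $C,c>0$ may depend on $G,T_0,T,A,\mu$, and on further parameters only where indicated. The source index is dropped in a channel that has one source.

\begin{assumption}\label{a1}
For some $s\in(0,\frac12)$ and $M,r>0$, we have $\lambda^1\in H^s(0,T)$, $\lambda^1-\lambda^2\in H^1_0(0,T)$,
\[
\|\lambda^1\|_{H^s(0,T)}+\|\lambda^1-\lambda^2\|_{H^1(0,T)}\le M,\qquad\|\lambda^1\|_{L^2(0,T)}\ge r.
\]
\end{assumption}

\begin{theorem}[Single-source stability]\label{single}
Let $n\in\{1,2,3\}$.
\begin{enumerate}
\item[(a)] If $N_0=1$ and Assumption~\ref{a1} holds, then, with $C=C(s,M,r)$,
\[
|x^1-x^2|\le C\varepsilon,\qquad\|\lambda^1-\lambda^2\|_{L^2(0,T)}\le C\Phi(\varepsilon).
\]
\item[(b)] If $N_1=1$ and $\|\gamma^1\|_{L^2(0,T)}\ge r>0$, then, with $C=C(r)$,
\[
|y^1-y^2|+\|\gamma^1-\gamma^2\|_{L^2(0,T)}\le C\varepsilon.
\]
\end{enumerate}
\end{theorem}

For several sources, write
\[
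p_\sharp=-\mu-\frac{|A|^2}{4},\qquad\widetilde\lambda(p)=\int_0^T\e^{-pt}\lambda(t)\,dt\quad(p\in\C).
\]

\begin{assumption}\label{a2}
For some $\delta,r>0$, we have $|x_k^j-x_l^j|\ge\delta$ for $k\ne l$ and $j=1,2$, and $|\widetilde\lambda_k^1(p_\sharp)|\ge r$ for all $k$.
\end{assumption}

\begin{assumption}\label{a3}
For some $\delta,r,M>0$, we have $|y_k^j-y_l^j|\ge\delta$ for $k\ne l$ and $j=1,2$, $\|\gamma_l^1\|_{L^2(0,T)}\ge r$ for all $l$, and $\sum_{j,l}\|\gamma_l^j\|_{L^2(0,T)}\le M$.
\end{assumption}

\begin{theorem}[Finite-source stability]\label{multi}\leavevmode
\begin{enumerate}
\item[(a)] Let $n\in\{2,3\}$ and $N_0\ge2$. Under Assumption~\ref{a2}, some permutation $\sigma$ satisfies
\[
\max_k|x_k^1-x^2_{\sigma(k)}|\le C\varepsilon,\qquad C=C(N_0,\delta,r).
\]
If also $\sum_{j,k}\|\lambda_k^j\|_{L^2(0,T)}\le M$, then for the same $\sigma$,
\[
\max_k\big|\widetilde\lambda_k^1(p_\sharp)-\widetilde\lambda^2_{\sigma(k)}(p_\sharp)\big|\le C\varepsilon,\qquad C=C(N_0,\delta,r,M).
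\]
\item[(b)] Let $n\in\{1,2,3\}$ and $N_1\ge2$. Under Assumption~\ref{a3}, some permutation $\sigma$ satisfies
\[
\max_l\big(|y_l^1-y^2_{\sigma(l)}|+\|\gamma_l^1-\gamma^2_{\sigma(l)}\|_{L^2(0,T)}\big)\le C\varepsilon,\qquad C=C(N_1,\delta,r,M).
\]
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with the original statements]
In \cite{LW}, one also fixes $T_1\in(T_0,T)$ and a nonempty open set $\Gamma\subset\partial G$. The estimates there are stated with $\varepsilon$ replaced by
\[
\|u^1-u^2\|_{\rm obs}=\varepsilon+\|u^1-u^2\|_{L^2(\Omega;L^2(T_1,T;H^1(\Gamma)))}+\|u^1-u^2\|_{L^2(\Omega;H^1(T_1,T;L^2(\Gamma)))}.
\]
Since $\Phi$ is increasing, Theorems~\ref{single} and~\ref{multi} contain the two main theorems of \cite{LW}. They also show that the last two terms are unnecessary, as is the upper bound on $\gamma^1,\gamma^2$ that \cite{LW} imposes in Theorem~\ref{single}(b). As in \cite{LW}, the constants do not depend on the distance from the sources to $\partial G$.
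\end{remark}

The main simplification is to make the test functions vanish at time $T$. Green's formula then has no terminal term to estimate. One power series does this for every exponential solution of the adjoint equation, and it preserves the growth rate $\e^{C|\zeta|}$ in the spatial frequency $\zeta$ that produces the modulus $\Phi$. We apply It\^o's isometry to the boundary trace itself, after which the proof is deterministic. The resulting bounds on exponential sums replace all the probes of \cite{LW}.

Several ingredients are borrowed. The series is of Tychonoff's type \cite{Tyc}. Explicit null controls for the heat equation go back to Jones \cite{Jon} and Littman \cite{Lit}, and our cutoff construction follows the flatness method; see Martin, Rosier and Rouchon \cite{MRR}. From \cite{LW} and its predecessor \cite{HJKT} we retain the separation of the channels, the weight $\e^{-A\cdot\xi/2}$, and the splitting into low and high time frequencies. Annihilating polynomials are Prony's device, used for point sources in \cite{EH00,EE}. The matching argument of Section~\ref{sec:finite}, with an isotropic direction and a nearest point, is a condensed form of the one in \cite{LW}; a similar argument for waves appears in \cite{Mor}. No result of these papers is used in the proofs.

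Section~\ref{sec:boundary} establishes the exponential sum estimates. Sections~\ref{sec:single} and~\ref{sec:finite} deduce Theorems~\ref{single} and~\ref{multi}. Appendix~\ref{app} verifies the elementary properties of the heat kernel that we use.

\section{Channel separation and boundary-to-source estimates}\label{sec:boundary}

Let $\mathcal A=-\mathcal L$ with domain $\{h\in H^2(G):\partial_\nu h=0\}$. It generates a strongly continuous semigroup $S(t)$ on $L^2(G)$, which extends by duality to $D(\mathcal A^*)'$. Since $D(\mathcal A^*)\subset H^2(G)\subset C(\overline G)$, this dual space contains the Dirac masses. The mild solution of \eqref{model} is, by definition,
\[
u(t)=S(t)u_0+\sum_k\int_0^t\lambda_k(\tau)S(t-\tau)\delta_{x_k}\,d\tau+\sum_l\int_0^t\gamma_l(\tau)S(t-\tau)\delta_{y_l}\,dW(\tau).
\]
Put $\mathcal L^*=-\Delta-A\cdot\nabla+\mu$ and $\mathcal B^*=\partial_\nu+A\cdot\nu$. The following form of Green's formula is proved in Appendix~\ref{app}.

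\begin{lemma}[Boundary representation]\label{green}
Let $y\in G$. Outside some compact subset of $G$, the kernel $S(t)\delta_y$ is a continuous $H^2$-valued function of $t\in[0,T]$. If $\phi\in C^\infty(\R\times\R^n;\C)$ satisfies $\partial_t\phi=\mathcal L^*\phi$ and $\phi(T,\cdot)=0$, then
\begin{equation}\label{rep}
\phi(\tau,y)=\int_\tau^T\!\!\int_{\partial G}\big(S(t-\tau)\delta_y\big)\,\mathcal B^*\phi(t)\,d\sigma\,dt,\qquad0\le\tau<T.
\end{equation}
\end{lemma}

Collect the source differences in the measures
\[
f(\tau)=\sum_k\big(\lambda_k^1(\tau)\delta_{x_k^1}-\lambda_k^2(\tau)\delta_{x_k^2}\big),\qquad
g(\tau)=\sum_l\big(\gamma_l^1(\tau)\delta_{y_l^1}-\gamma_l^2(\tau)\delta_{y_l^2}\big).
\]
Then
\[
u^1(t)-u^2(t)=\bar v(t)+\int_0^tS(t-\tau)g(\tau)\,dW(\tau),\qquad\bar v(t)=\int_0^tS(t-\tau)f(\tau)\,d\tau.
\]
By Lemma~\ref{green}, both integrals converge in $H^2$ near $\partial G$, so traces may be taken under the integral signs. The function $\bar v$ is deterministic and the stochastic integral has mean zero. It\^o's isometry in $L^2(\partial G)$ and Tonelli's theorem therefore give
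\begin{equation}\label{split}
\varepsilon^2=\|\bar v\|_{L^2(\Sigma)}^2+\int_0^T\!\!\int_\tau^T\|S(t-\tau)g(\tau)\|_{L^2(\partial G)}^2\,dt\,d\tau.
\end{equation}

\subsection{Explicit adjoint probes}

The dot product on $\C^n$ is bilinear, and $|\cdot|$ is the Hermitian norm. For $\zeta\in\C^n$, set
\[
\psi_\zeta(\xi)=\e^{(\zeta-A/2)\cdot\xi},\qquad p(\zeta)=p_\sharp+\zeta\cdot\zeta.
\]

\begin{lemma}[Exponentials steered to zero]\label{probe}
For every $\zeta\in\C^n$ there is $\phi\in C^\infty(\R\times\R^n;\C)$ with $\partial_t\phi=\mathcal L^*\phi$ such that
\[
\phi(t,\cdot)=\e^{-p(\zeta)t}\psi_\zeta\quad(t\le T_0),\qquad\phi(T,\cdot)=0,\qquad
\|\mathcal B^*\phi\|_{L^2(\Sigma)}\le C\e^{C|\zeta|}\max_{0\le t\le T}|\e^{-t\zeta\cdot\zeta}|.
\]
\end{lemma}

\begin{proof}
Fix $\chi\in C^\infty(\R)$ with $\chi=1$ on $(-\infty,T_0]$, $\chi=0$ on $[T,\infty)$, and
\begin{equation}\label{gevrey}
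\|\chi^{(j)}\|_\infty\le C^j(j!)^{3/2},\qquad j\ge0.
\end{equation}
The standard construction \cite[Theorem~1.3.5]{Hor} is to convolve $\mathbf 1_{(-\infty,T_0]}$ with all the densities $\ell_i^{-1}\mathbf 1_{[0,\ell_i]}$, $i\ge1$, where $\ell_i=ci^{-3/2}$ and $\sum_i\ell_i=T-T_0$. Differentiating each of the first $j$ densities once bounds $\chi^{(j)}$ by $\prod_{i\le j}(2/\ell_i)$, which is \eqref{gevrey}.

Let $D=\zeta_1^2-\partial_t$ and define
\[
V(t,z)=\sum_{k\ge0}\frac{z^{2k+1}}{(2k+1)!}\,D^k\chi(t),\qquad t\in\R,\ z\in\C.
\]
Expand $D^k$ by the binomial theorem and use $\binom kj\le\binom{2k}{2j}$. For $R>0$ and $i\ge0$, this gives
\begin{equation}\label{majorant}
\sum_{k\ge0}\frac{R^{2k+1}}{(2k+1)!}\|\partial_t^iD^k\chi\|_\infty
\le R\cosh(R|\zeta_1|)\sum_{j\ge0}\frac{R^{2j}}{(2j)!}\|\chi^{(i+j)}\|_\infty.
\end{equation}
The last series converges by \eqref{gevrey}, because $(2j)!\ge(j!)^2$. Hence $V$ is smooth, is entire in $z$, and may be differentiated term by term. In particular, $\partial_z^2V=DV$.

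The function $U=\partial_zV+\zeta_1V$ also satisfies $\partial_z^2U=DU$. It vanishes for $t\ge T$. For $t\le T_0$ we have $D^k\chi=\zeta_1^{2k}$, so $U=\cosh(\zeta_1z)+\sinh(\zeta_1z)=\e^{\zeta_1z}$. Now put
\[
\varphi(t,\xi)=\exp\Big(-t\,\zeta\cdot\zeta+\sum_{j=2}^n\zeta_j\xi_j\Big)U(t,\xi_1),\qquad
\phi=\e^{-p_\sharp t-A\cdot\xi/2}\varphi.
\]
The equation for $U$ says that $\partial_t\varphi+\Delta\varphi=0$, which is equivalent to $\partial_t\phi=\mathcal L^*\phi$. The values of $\phi$ for $t\le T_0$ and $t=T$ are as stated. Finally, take $R=1+\sup_{\xi\in G}|\xi|$ and $i=0$ in \eqref{majorant}. Cauchy's inequalities bound $V$, $\partial_zV$ and $\partial_z^2V$ by $C\e^{R|\zeta|}$ for $|z|\le R-1$. This gives the estimate for $\mathcal B^*\phi$.
\end{proof}

\subsection{Boundary-to-source estimates}

\begin{proposition}[Exponential sums]\label{sums}
For $\zeta\in\C^n$ and $p=p(\zeta)$,
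\begin{align}
\Big|\sum_k\big(\psi_\zeta(x_k^1)\widetilde\lambda_k^1(p)-\psi_\zeta(x_k^2)\widetilde\lambda_k^2(p)\big)\Big|&\le C\e^{C|\zeta|}\varepsilon&&\text{if }\Re(\zeta\cdot\zeta)\ge0,\label{drift}\\
\Big\|\sum_l\big(\psi_\zeta(y_l^1)\gamma_l^1-\psi_\zeta(y_l^2)\gamma_l^2\big)\Big\|_{L^2(0,T)}&\le C\varepsilon&&\text{if }|\zeta|\le2.\label{diffusion}
\end{align}
\end{proposition}

\begin{proof}
Take $\phi$ from Lemma~\ref{probe}. By Condition~\ref{off}, we may replace $\phi(\tau)$ by $\e^{-p\tau}\psi_\zeta$ whenever it is paired with $f(\tau)$ or $g(\tau)$. Formula \eqref{rep}, Fubini's theorem and \eqref{split} yield
\[
\Big|\int_0^T\e^{-p\tau}\langle f(\tau),\psi_\zeta\rangle\,d\tau\Big|=\Big|\int_\Sigma\bar v\,\mathcal B^*\phi\,d\sigma\,dt\Big|\le\varepsilon\|\mathcal B^*\phi\|_{L^2(\Sigma)},
\]
which proves \eqref{drift}. Formula \eqref{rep} and the Cauchy--Schwarz inequality give, for almost every $\tau$,
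\[
|\e^{-p\tau}\langle g(\tau),\psi_\zeta\rangle|^2\le\|\mathcal B^*\phi\|_{L^2(\Sigma)}^2\int_\tau^T\|S(t-\tau)g(\tau)\|_{L^2(\partial G)}^2\,dt.
\]
Integrate in $\tau$ and use \eqref{split}. For $|\zeta|\le2$, both $|\e^{p\tau}|$ and $\|\mathcal B^*\phi\|_{L^2(\Sigma)}$ are bounded, and \eqref{diffusion} follows.
\end{proof}

\section{Proof of the single-source theorem}\label{sec:single}

Two opposite frequencies suffice in both channels and in every dimension.

\begin{lemma}[Two-point estimate]\label{two}
Let $\alpha,\beta$ belong to a complex Banach space, and let $\Re\kappa\ge1$. For $a,b\in G$, write $a-b=d\varrho$ with $d=|a-b|$ and $\varrho\in\R^n$ a unit vector. If $\|\psi_\zeta(a)\alpha-\psi_\zeta(b)\beta\|\le\eta$ for $\zeta=\pm\kappa\varrho$, then
\[
d\,\|\alpha\|+\|\alpha-\beta\|\le C\e^{C|\kappa|}\eta.
\]
\end{lemma}

\begin{proof}
Dividing by $\psi_\zeta(b)$ gives
\[
\|q_\pm\alpha-\beta\|\le C\e^{C|\kappa|}\eta,\qquad q_\pm=\e^{d(\pm\kappa-A\cdot\varrho/2)}.
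\]
Since $|\sinh(\kappa d)|\ge\sinh(d\Re\kappa)\ge d$, we have $|q_+-q_-|\ge cd$. The identity $(q_+-q_-)\alpha=(q_+\alpha-\beta)-(q_-\alpha-\beta)$ therefore bounds $d\|\alpha\|$. As $|q_+-1|\le C\e^{C|\kappa|}d$, the identity $\alpha-\beta=(q_+\alpha-\beta)-(q_+-1)\alpha$ then bounds $\|\alpha-\beta\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{single}]
\textbf{Part I: drift channel.}
For $m\in\mathbb Z$, let $\kappa_m$ be the principal square root of $1+2\pi\ii m/T$, and let $p_m=p_\sharp+\kappa_m^2$. Then $\Re\kappa_m\ge1$ and $|\kappa_m|\le C(1+\sqrt{|m|})$. The numbers $T^{-1}\widetilde\lambda(p_m)$ are the Fourier coefficients of $\e^{-(p_\sharp+1)t}\lambda(t)$ on $(0,T)$. Both vectors $\zeta=\pm\kappa_m\varrho$ have $p(\zeta)=p_m$ and $\Re(\zeta\cdot\zeta)=1$. Thus \eqref{drift} and Lemma~\ref{two} give
\begin{equation}\label{modes}
|x^1-x^2|\,|\widetilde\lambda^1(p_m)|+|\widetilde\lambda^1(p_m)-\widetilde\lambda^2(p_m)|\le C\e^{C_1\sqrt{|m|}}\varepsilon,\qquad m\in\mathbb Z.
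\end{equation}

\emph{Step 1: the location.}
The expression $\mathcal N(\lambda)=\sup_m\e^{-C_1\sqrt{|m|}}|\widetilde\lambda(p_m)|$ is a continuous norm on $L^2(0,T)$. By Rellich's theorem, the set $\{\lambda:\|\lambda\|_{H^s}\le M,\ \|\lambda\|_{L^2}\ge r\}$ is compact in $L^2(0,T)$. It does not contain $0$, so $\mathcal N\ge c(s,M,r)>0$ on it. By \eqref{modes}, $|x^1-x^2|\,\mathcal N(\lambda^1)\le C\varepsilon$, and the location estimate follows.

\emph{Step 2: the strength.}
Let $h=\lambda^1-\lambda^2$. Since $h\in H^1_0(0,T)$, integration by parts and Parseval's identity give $\sum_mm^2|\widetilde h(p_m)|^2\le CM^2$. Use this for $|m|>R$ and \eqref{modes} for $|m|\le R$. Parseval's identity yields
\[
\|h\|_{L^2(0,T)}\le C\big(\e^{C_2\sqrt R}\varepsilon+MR^{-1}\big),\qquad R>0.
\]
If $\varepsilon=0$, let $R\to\infty$. If $0<\varepsilon\le1$, choose $2C_2\sqrt R=\log(3+\varepsilon^{-1})$. Then $R^{-1}=4C_2^2\Phi(\varepsilon)$ and $\e^{C_2\sqrt R}\varepsilon\le2\sqrt\varepsilon\le C\Phi(\varepsilon)$. If $\varepsilon>1$, then $\|h\|_{L^2}\le M\le M\Phi(\varepsilon)/\Phi(1)$. This proves (a).

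\smallskip\noindent
\textbf{Part II: diffusion channel.}
By \eqref{diffusion}, Lemma~\ref{two} applies in $L^2(0,T;\C)$ with $\kappa=1$. It gives
\[
|y^1-y^2|\,\|\gamma^1\|_{L^2(0,T)}+\|\gamma^1-\gamma^2\|_{L^2(0,T)}\le C\varepsilon,
\]
which proves (b).
\end{proof}

\section{Finite-source stability}\label{sec:finite}

\subsection{From exponential sums to stable matching}

Let $Z=\{\zeta\in\C^n:|\zeta|\le2,\ \zeta\cdot\zeta=0\}$ for $n=2,3$, and let $Z=\{\zeta\in\C:|\zeta|\le2\}$ for $n=1$. Given points $a_k,b_k\in G$ and elements $\alpha_k,\beta_k$ of a complex Banach space, $1\le k\le N$, write
\[
\mathfrak S[h]=\sum_{k=1}^N\big(h(a_k)\alpha_k-h(b_k)\beta_k\big).
\]

\begin{lemma}[Matching]\label{match}
Suppose that $|a_k-a_l|\ge\delta$ and $|b_k-b_l|\ge\delta$ for $k\ne l$, that $\|\alpha_k\|\ge r$ for all $k$, and that $\|\mathfrak S[\psi_\zeta]\|\le\eta$ for all $\zeta\in Z$. Then some permutation $\sigma$ satisfies
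\[
\max_l|a_l-b_{\sigma(l)}|\le C(N,\delta,r)\,\eta.
\]
If all $\alpha_k,\beta_k$ have norm at most $M$, then also $\max_l\|\alpha_l-\beta_{\sigma(l)}\|\le C(N,\delta,r,M)\,\eta$.
\end{lemma}

\begin{proof}
\emph{Step 1: a direction.}
Let $J=\binom{2N}2$. We choose $\theta\in Z$ such that
\begin{equation}\label{direction}
|\theta\cdot w|\ge|w|/J
\end{equation}
for each of the $J$ differences $w$, taken up to sign, of two of the points $a_k,b_k$. Take $\theta=1$ if $n=1$ and $\theta=(\ii,1)$ if $n=2$. If $n=3$, take $\theta=(\ii,\cos\omega,\sin\omega)$. Writing $w=(w_1,\rho\cos\omega_w,\rho\sin\omega_w)$, we have
\[
|\theta\cdot w|^2=w_1^2+\rho^2\cos^2(\omega-\omega_w)\ge|w|^2\cos^2(\omega-\omega_w).
\]
The $J$ angles $\omega_w+\pi/2$ leave a gap of length at least $\pi/J$ in $\R/\pi\mathbb Z$. With $\omega$ at its midpoint, $|\cos(\omega-\omega_w)|\ge\sin(\pi/(2J))\ge1/J$, as required.

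\emph{Step 2: polynomials.}
For $|z|=1$ we have $z\theta\in Z$ and $\psi_{z\theta}=\psi_0\,\e^{z\theta\cdot\xi}$. Cauchy's inequalities in $z$ give $\|\mathfrak S[\psi_0(\theta\cdot\xi)^j]\|\le j!\,\eta$. Since $G$ is bounded, expanding the product shows that
\begin{equation}\label{poly}
\Big\|\mathfrak S\Big[\psi_0\prod_{i=1}^m\theta\cdot(\xi-c_i)\Big]\Big\|\le C(N)\,\eta\qquad\text{for }m<2N,\ c_1,\dots,c_m\in G.
\end{equation}

\emph{Step 3: nearest points.}
For each $l$, let $b_{\sigma(l)}$ be a point nearest to $a_l$ among $b_1,\dots,b_N$. Fix $l$, and write $a=a_l$ and $b=b_{\sigma(l)}$. For $k\ne\sigma(l)$, we have $\delta\le|b-b_k|\le2|a-b_k|$. By \eqref{direction}, the function
\[
P(\xi)=\psi_0(\xi)\prod_{k\ne l}\theta\cdot(\xi-a_k)\prod_{k\ne\sigma(l)}\theta\cdot(\xi-b_k)
\]
therefore satisfies $|P(a)|\ge c(N,\delta)$. Its gradient is bounded by $C(N)$ on the convex hull of $G$, so $|P(a)-P(b)|\le C(N)|a-b|$. The zeros of $P$ give
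\begin{align*}
\mathfrak S[P\,\theta\cdot(\xi-b)]&=P(a)\,\theta\cdot(a-b)\,\alpha_l,\\
\mathfrak S[P]&=P(a)(\alpha_l-\beta_{\sigma(l)})+\big(P(a)-P(b)\big)\beta_{\sigma(l)}.
\end{align*}
By \eqref{poly}, both left sides have norm at most $C(N)\eta$. The first identity and \eqref{direction} give $|a-b|\le C_3\eta$ with $C_3=C_3(N,\delta,r)$. The second then gives $\|\alpha_l-\beta_{\sigma(l)}\|\le C(N,\delta,r,M)\eta$.

If $\sigma$ is injective, the proof is complete. Otherwise two of the $a_l$ lie within $C_3\eta$ of the same point, so $\eta\ge\delta/(2C_3)$. In that case every permutation satisfies both conclusions, because their left sides are at most $\operatorname{diam}G$ and $2M$.
\end{proof}

\subsection{Proof of the finite-source theorem}

\begin{proof}[Proof of Theorem~\ref{multi}]
\textbf{Drift sources.}
For $n=2,3$, we have $p(\zeta)=p_\sharp$ on $Z$. By \eqref{drift} and Assumption~\ref{a2}, Lemma~\ref{match} applies in $\C$ with $\eta=C\varepsilon$ and
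\[
a_k=x_k^1,\qquad b_k=x_k^2,\qquad\alpha_k=\widetilde\lambda_k^1(p_\sharp),\qquad\beta_k=\widetilde\lambda_k^2(p_\sharp).
\]
This gives the location estimate. Since $|\widetilde\lambda(p_\sharp)|\le C\|\lambda\|_{L^2(0,T)}$, the additional upper bound gives the moment estimate for the same permutation.

\smallskip\noindent
\textbf{Diffusion sources.}
By \eqref{diffusion} and Assumption~\ref{a3}, Lemma~\ref{match} applies in $L^2(0,T;\C)$ with $\eta=C\varepsilon$, $a_l=y_l^1$, $b_l=y_l^2$, $\alpha_l=\gamma_l^1$ and $\beta_l=\gamma_l^2$. Its conclusion is (b).
\end{proof}

\begin{remark}
In \eqref{drift} the coefficients depend on $\zeta\cdot\zeta$, so only frequencies on a common quadric $\zeta\cdot\zeta=\mathrm{const}$ were compared. Two points of a quadric suffice for one source. For several sources we used a complex line contained in a quadric, which exists only when $n\ge2$. The coefficients in \eqref{diffusion} do not depend on $\zeta$, and so the diffusion channel has no restriction on the dimension.
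\end{remark}

\appendix
\section{The direct problem and boundary regularity}\label{app}

We use one standard fact \cite[Chapter~4, Corollary~2.5]{Paz}: if $F\in C^1([0,T];L^2(G))$, then $w'=\mathcal Aw+F$, $w(0)=0$, has a solution in $C^1([0,T];L^2(G))\cap C([0,T];D(\mathcal A))$.

\begin{proof}[Proof of Lemma~\ref{green}]
Take $\rho\in C_c^\infty(G)$ equal to $1$ near $y$, and let
\[
H(t,\xi)=(4\pi t)^{-n/2}\exp\Big(-\frac{|\xi-y-tA|^2}{4t}-\mu t\Big).
\]
Since $(\partial_t+\mathcal L)H=0$ for $t>0$, the function $F=-(\partial_t+\mathcal L)(\rho H)$ is supported in $\operatorname{supp}\nabla\rho$, away from $y$. Hence $F\in C^1([0,T];L^2(G))$. Let $w$ be as above, and put $K=\rho H+w$. Then $K'=\mathcal AK$ on $(0,T]$. As $t\downarrow0$, $K(t)$ remains bounded in $L^1(G)$ and $\int_GK(t)h\,d\xi\to h(y)$ for every $h\in C(\overline G)$.

For $h\in D(\mathcal A^*)$ and $0<\tau<t$, we have $(K(t),h)=(K(\tau),S(t-\tau)^*h)$. As $\tau\downarrow0$, $S(t-\tau)^*h\to S(t)^*h$ in $D(\mathcal A^*)$, and hence uniformly. Thus $(K(t),h)=(S(t)^*h)(y)$, that is, $K(t)=S(t)\delta_y$. Outside $\operatorname{supp}\rho$ we have $K=w$, which proves the first assertion.

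For the second, Green's formula and $\partial_\nu K=0$ give, for $\tau<t\le T$,
\[
\frac{d}{dt}\int_GK(t-\tau)\phi(t)\,d\xi=-\int_{\partial G}K(t-\tau)\,\mathcal B^*\phi(t)\,d\sigma.
\]
The integral over $G$ tends to $\phi(\tau,y)$ as $t\downarrow\tau$ and vanishes at $t=T$. Integration in $t$ gives \eqref{rep}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{EE} A. El Badia and A. El Hajj, \emph{H\"older stability estimates for some inverse pointwise source problems}, C. R. Math. Acad. Sci. Paris 350 (2012), 1031--1035.

\bibitem{EH00} A. El Badia and T. Ha-Duong, \emph{An inverse source problem in potential analysis}, Inverse Problems 16 (2000), 651--663.

\bibitem{EH02} A. El Badia and T. Ha-Duong, \emph{On an inverse source problem for the heat equation. Application to a pollution detection problem}, J. Inverse Ill-Posed Probl. 10 (2002), 585--599.

\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

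\bibitem{HJKT} Huang, Jin, Kian and Triki, work on stability for point sources in parabolic equations (2026); cited here as described in \cite{LW}.

\bibitem{Ike} M. Ikehata, \emph{An inverse source problem for the heat equation and the enclosure method}, Inverse Problems 23 (2007), 183--202; arXiv:math/0611163.

\bibitem{Jon} B. F. Jones, Jr., \emph{A fundamental solution for the heat equation which is supported in a strip}, J. Math. Anal. Appl. 60 (1977), 314--324.

\bibitem{Lit} W. Littman, \emph{Boundary control theory for hyperbolic and parabolic partial differential equations with constant coefficients}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 5 (1978), 567--580.

\bibitem{LW} Q. L\"u and Y. Wang, \emph{Stability estimates for the inverse recovery of drift and diffusion point sources in stochastic parabolic equations}, arXiv:2609.14009 (2026).

\bibitem{MRR} P. Martin, L. Rosier and P. Rouchon, \emph{Null controllability of the heat equation using flatness}, Automatica 50 (2014), 3067--3076; arXiv:1310.6179.

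\bibitem{Mor} A. Moradifam, \emph{Localization of sparse passive sources with unknown wave speed from low-frequency boundary data}, arXiv:2611.39884 (2026).

\bibitem{Paz} A. Pazy, \emph{Semigroups of Linear Operators and Applications to Partial Differential Equations}, Springer, 1983.

\bibitem{QY} L. Qiu and S. Yu, \emph{Optimal-transport stability of inverse point-source problems for elliptic and parabolic equations}, arXiv:2512.21821 (2025).

\bibitem{Tyc} A. Tychonoff, \emph{Th\'eor\`emes d'unicit\'e pour l'\'equation de la chaleur}, Mat. Sb. 42 (1935), 199--216.

\end{thebibliography}

\end{document}
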